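\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\State}{\mathrm{State}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\title{Representation in District-Based Elections\\ with Any Number of Parties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With two parties, the allocation that best balances local and statewide representation can be found by comparing delegations one seat apart, provided the planner has a diminishing marginal rate of substitution \citep{ACD}. We determine what replaces this result with $K$ parties and an arbitrary planner, measuring statewide misrepresentation by the Loosemore--Hanby distance. Optimal allocations always have a cutoff form. For a quasiconvex objective, comparisons involving at most $\max\{1,K-2,2K-7\}$ seats identify the optimum, whatever the number of districts. This number is exact for every quasiconvex aggregator whose indifference curves are not all straight, and without quasiconvexity no finite number suffices. Along the efficient frontier toward proportionality, no party moves more than $\max\{0,K-3\}$ seats away from its quota. This bound is also exact.
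\end{abstract}

\section{Introduction}

A legislature elected in single-member districts is asked to speak for each district and to mirror the electorate as a whole. The tension between these tasks is often greatest where many parties compete. In the 2024 United Kingdom general election, for example, Labour won 411 of 650 seats with about a third of the vote.

\citet{ACD}, henceforth ACD, study this tension with two parties. Their planner aggregates a district-level loss and a statewide loss. Their main result (Theorem~2) assumes a diminishing marginal rate of substitution (MRS) and shows that one-seat comparisons find the optimum: the underrepresented party takes districts, strongest first, for as long as they clear a cutoff. Its seat total rises with the weight on the statewide loss (Proposition~1). In a linear model, an explicit family of cutoffs leads from first-past-the-post to proportional representation (Theorem~3).

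These arguments rest on the fact that two-party delegations lie on a line. With more parties, districts have no common ranking and seats can move in many directions. Several transfers may be desirable together although none is desirable alone. We ask how much of the theory survives, and which assumptions on the planner it needs.

Our first result is that the cutoff form always survives (Theorem~\ref{thm:cutoff}). Every party receives a bonus, and each district goes to the party that leads once bonuses are counted. All parties below their lower quota receive the same, largest bonus. Parties above their upper quota receive none.

Our main result identifies the comparisons that locate the optimum (Theorem~\ref{thm:main}). If the aggregator is quasiconvex, an allocation is optimal whenever it cannot be improved by changing the delegation by at most
\[
m(K):=\max\{1,\;K-2,\;2K-7\}
\]
seats. Quasiconvexity is weaker than diminishing MRS, and $m(2)=m(3)=1$. Thus ACD's one-seat principle holds under a weaker hypothesis and extends to three parties. It fails with four. We also determine the exact number of seats needed for each individual aggregator: it is $1$, $m(K)$, or infinite.

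We then follow the delegation as it approaches proportionality. With at most three parties, no party is ever pushed away from its quota. With more, such setbacks occur, and their largest possible size is exactly $K-3$ seats (Theorem~\ref{thm:path}). In the linear model there are no setbacks for any $K$, and the bonuses have an explicit formula (Theorem~\ref{thm:linear}). It follows that a higher statewide weight makes gerrymandering harder with any number of parties.

\section{The Model}

There are $K\ge2$ parties and $N$ districts. Party $i$ has vote share $p_{di}$ in district $d$ and statewide support $\rho_i:=\sum_d p_{di}$. An \emph{allocation} $x\in\{1,\dots,K\}^N$ gives district $d$ to party $x_d$, and $S_i(x)$ is party $i$'s seat total. We write $(z)_+:=\max\{z,0\}$, and $\mathbf e_i$ for the $i$th unit vector.

\head{District-level representation.}
Giving district $d$ to party $i$ causes a loss $\delta_d(i)\ge0$, and
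\[
\Dist(x):=\sum_d\delta_d(x_d).
\]
The losses are otherwise unrestricted, so they may reflect turnout as well as vote shares.

\head{Statewide representation.}
A \emph{target} is a vector $T\in\mathbb R_+^K$ with $\sum_iT_i=N$. Proportionality is the case $T=\rho$. Party $i$'s \emph{lower} and \emph{upper quotas} are $\lfloor T_i\rfloor$ and $\lceil T_i\rceil$. We measure distance from the target by the index of \citet{LH}, expressed in seats:
\[
L(x):=\frac12\sum_i|S_i(x)-T_i|=\sum_i\bigl(T_i-S_i(x)\bigr)_+ .
\]
The second expression is the total seat shortfall, which is the quantity that ACD's voter-loss foundation aggregates. The statewide loss is $\State(x):=Q(L(x))$, where $Q:\mathbb R_+\to\mathbb R_+$ is convex and strictly increasing with $Q(0)=0$. With two parties $L=|S_1-T_1|$, so this is ACD's statewide loss.

\head{Total misrepresentation.}
An \emph{aggregator} is a continuous function $F:\mathbb R_+^2\to\mathbb R$ that is strictly increasing in each argument. Given a weight $w\in(0,1)$, an allocation is \emph{optimal} if it minimizes
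\[
M(x):=F\bigl((1-w)\Dist(x),\;w\,\State(x)\bigr).
\]
We call $(N,\delta,T,Q,w)$ an \emph{election} and put $\phi:=w/(1-w)$. An allocation is \emph{efficient} if no other allocation lowers one of $\Dist$ and $L$ without raising the other. Optimal allocations are efficient.

Following ACD, $F$ has \emph{diminishing MRS} if it has continuous positive partial derivatives and $F_2/F_1$ is weakly decreasing in the first argument and weakly increasing in the second. Such an $F$ is quasiconvex, meaning that its sublevel sets are convex (Lemma~\ref{lem:mrs} in the appendix). The converse fails, as $F=2y_1+y_2+(y_1+y_2)^2$ shows.

\section{Optimal Rules}

We first break the difference between two allocations into one-seat transfers. We then describe the form of an optimum, the comparisons that identify it, and its movement with $w$. All proofs are in the appendix.

\head{Statewide margin.}
The \emph{value} of party $i$'s $s$th seat is the amount by which that seat reduces the party's shortfall:
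\[
a_i(s):=\min\{1,(T_i-s+1)_+\},\qquad\text{so that}\qquad L(x)=N-\sum_i\sum_{s=1}^{S_i(x)}a_i(s).
\]
Seats up to the lower quota have value $1$, and seats beyond the upper quota have value $0$. Each party has at most one \emph{fractional} seat, whose value lies in $(0,1)$.

\head{Reduction to transfers.}
The \emph{seat distance} between $x$ and $y$ is $\frac12\sum_i|S_i(x)-S_i(y)|$. In passing from $x$ to $y$, a party whose total falls is a \emph{donor} and \emph{vacates} its seats $S_i(y)+1,\dots,S_i(x)$. A party whose total rises is a \emph{recipient} and \emph{adds} its seats $S_i(x)+1,\dots,S_i(y)$.

A \emph{transfer} is a set of districts such that switching them from $x$ to $y$ moves one seat from a donor to a recipient and leaves all other totals unchanged. Suppose the districts on which $x$ and $y$ differ are partitioned into transfers. A \emph{labeling} matches each donor's transfers one-to-one with the seats it vacates, and each recipient's transfers one-to-one with the seats it adds. Under a labeling, the \emph{gain} $g(e)\in[-1,1]$ of transfer $e$ is the value of its added seat minus the value of its vacated seat. Its \emph{cost} is $c(e):=\sum_{d\in e}[\delta_d(y_d)-\delta_d(x_d)]$. For a set $P$ of transfers, $g(P)$ and $c(P)$ denote sums, and $x^P$ is the allocation obtained from $x$ by carrying out $P$.

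\begin{lemma}\label{lem:transfers}
If $x$ and $y$ are at seat distance $m\ge1$, the districts on which they differ can be partitioned into a set $E$ of $m$ transfers. For every $P\subseteq E$ and every labeling,
\[
\Dist(x^P)=\Dist(x)+c(P),\qquad L(x^P)\le L(x)-g(P),\qquad g(E)=L(x)-L(y).
\]
\end{lemma}

\head{The cutoff.}
Write $U(D,L):=F((1-w)D,wQ(L))$. At an allocation with $\Dist(x)=D$ and $L(x)=L$, define
\begin{align*}
\theta^-&:=\sup\{c\ge0:\ U(D+c,L-1)\le U(D,L)\},\\
\theta^+&:=\inf\{c\in[0,D]:\ U(D-c,L+1)\le U(D,L)\},
\end{align*}
with $\theta^-:=0$ if $L<1$ and $\inf\emptyset:=\infty$. The first is the most district loss the planner would accept to come one seat closer to the target. The second is the least compensation she would require to move one seat farther away.

\begin{theorem}\label{thm:cutoff}
For every efficient allocation $x$, and hence for every optimal allocation under any aggregator, there are $\theta\ge0$ and bonuses $b_1,\dots,b_K\in[0,\theta]$ such that
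\begin{enumerate}
\item $x_d\in\argmin_i\{\delta_d(i)-b_i\}$ for every district $d$;
\item $b_i=\theta$ if $S_i(x)<\lfloor T_i\rfloor$, and $b_i=0$ if $S_i(x)>\lceil T_i\rceil$.
\end{enumerate}
If $F$ is quasiconvex and $x$ is optimal, $\theta$ can be chosen with $\theta^-\le\theta\le\theta^+$.
\end{theorem}

With two parties, (i) compares $\delta_d(1)-\delta_d(2)$ with the single cutoff $b_1-b_2$, as in ACD.

\head{Optimal allocation rule.}
An allocation $x$ \emph{passes the $m$-seat test} if no allocation within seat distance $m$ of $x$ has a lower value of $M$. The test requires one transportation problem for each nearby vector of seat totals, and the number of such vectors is bounded in terms of $K$ and $m$. Let $r_K(F)$ be the least $m\ge1$ such that passing the $m$-seat test implies optimality in every $K$-party election with linear $Q$. Put $r_K(F)=\infty$ if there is no such $m$.

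\begin{theorem}\label{thm:main}
Let $K\ge2$ and $m(K)=\max\{1,K-2,2K-7\}$.
\begin{enumerate}
\item If $F$ is quasiconvex, then in every $K$-party election an allocation is optimal if and only if it passes the $m(K)$-seat test.
\item For every aggregator $F$,
\[
r_K(F)=\begin{cases}
1&\text{if $F$ is quasiconvex and quasiconcave},\\
m(K)&\text{if $F$ is quasiconvex but not quasiconcave},\\
\infty&\text{if $F$ is not quasiconvex}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

For $K=2,3,4,5,6,7,\dots$, the values of $m(K)$ are $1,1,2,3,5,7,\dots$. ACD's rule stops at an allocation that passes the one-seat test, so its optimality follows from the case $K=2$. Part (ii) shows that quasiconvexity is the exact condition for one-seat comparisons to suffice with two or three parties.

The first case in (ii) is that of straight indifference curves. Any curvature brings the full bound into play. This happens even under ACD's hypothesis, since $F=y_1+y_2+y_2^2$ has diminishing MRS and is not quasiconcave.

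To see where $2K-7$ comes from, suppose that two parties can exchange seats with a gain of $1$ each. Suppose also that each of $n=K-3$ other parties can pass a fractional seat to the remaining party, with a gain of $(n-1)/n$. Then $n-1$ transfers of the first kind substitute exactly for $n$ of the second. Any partial substitution changes $L$, which a planner with curved indifference curves may reject. She can therefore be forced to make all $2n-1=2K-7$ changes at once. The theorem says that, for $K\ge5$, no election is worse than this.

\head{Movement toward the target.}
A move from $x$ to $y$ sets a party back if it takes away a seat within the party's lower quota or gives it a seat beyond its upper quota. The total setbacks of the two kinds are
\begin{align*}
B^-(x,y)&:=\sum_i\bigl(\min\{S_i(x),\lfloor T_i\rfloor\}-S_i(y)\bigr)_+,\\
B^+(x,y)&:=\sum_i\bigl(S_i(y)-\max\{S_i(x),\lceil T_i\rceil\}\bigr)_+ .
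\end{align*}
We say there are \emph{no ties} if distinct allocations have distinct district losses, as holds generically.

\begin{theorem}\label{thm:path}
Suppose there are no ties. If $x$ and $y$ are efficient and $L(y)\le L(x)$, then
\[
B^-(x,y)\le(K-3)_+\qquad\text{and}\qquad B^+(x,y)\le(K-3)_+ .
\]
In particular, these bounds hold if $F$ has diminishing MRS, $x$ is optimal at $w$, and $y$ is optimal at $w'>w$. For every $K\ge4$, each bound is attained by such a pair, with $F=y_1+y_2$, $Q(z)=z^2$, $\delta_d(i)=1-p_{di}$ and $T=\rho$.
\end{theorem}

The bounds apply to any two points of the frontier, however far apart, so setbacks cannot accumulate. As in Theorem~\ref{thm:main}, three parties behave like two, and the first failure occurs with four.

\section{The Linear Model}

Now let $\delta_d(i)=1-p_{di}$, $T=\rho$, $Q(z)=z$ and $F=y_1+y_2$, and allow $w=0$. The planner minimizes $\Dist+\phi L$. For any vector $T\in\mathbb R^K$, let
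\[
V(\phi,T):=\min_x\Bigl\{\Dist(x)+\phi\sum_j\bigl(T_j-S_j(x)\bigr)_+\Bigr\},
\qquad
b_i(\phi):=V(\phi,\rho)-V(\phi,\rho-\mathbf e_i).
\]
Thus $b_i(\phi)$ is the misrepresentation that would be saved if party $i$ were owed one seat fewer.

\begin{theorem}\label{thm:linear}
In the linear model with any number of parties:
\begin{enumerate}
\item An allocation $x$ with seat totals $S$ is optimal at $\phi$ if and only if, for $b=b(\phi)$,
\begin{equation}\label{eq:linear}
x_d\in\argmax_i\{p_{di}+b_i\}\ \text{ for all }d,\qquad
\phi\,a_i(S_i+1)\le b_i\le\phi\,a_i(S_i)\ \text{ for all }i.
\end{equation}
\item Both $b_i(\phi)$ and $\phi-b_i(\phi)$ are continuous, weakly increasing, and zero at $\phi=0$.
\item If there are no ties, $x$ is optimal at $\phi$, and $y$ is optimal at $\phi'>\phi$, then $B^-(x,y)=B^+(x,y)=0$.
\end{enumerate}
\end{theorem}

At $\phi=0$ all bonuses vanish and each district elects its plurality winner. For large $\phi$ the optimum minimizes $L$, so the seat totals form a largest-remainder apportionment. In between, each party moves monotonically toward $[\lfloor\rho_i\rfloor,\lceil\rho_i\rceil]$ and never leaves that interval once inside.

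\section{Analysis of the Optimal Family}

\head{Gerrymandering.}
Fix statewide support $\rho$ in the linear model. Let $\mathcal G_{i,k}(w)$ be the set of vote profiles with support $\rho$ and no ties at which the optimum at weight $w$ gives party $i$ at least $k$ seats.

\begin{corollary}\label{cor:gerry}
Let $\rho_i>0$ and let $k\ge\rho_i+1$ be an integer. Then $\mathcal G_{i,k}(w')\subseteq\mathcal G_{i,k}(w)$ for $0\le w<w'<1$, and $\mathcal G_{i,k}(w)=\emptyset$ if $w>1-k/(K\rho_i)$.
\end{corollary}

For $K=2$ these are the nesting and the capacity bound in ACD's Propositions~6 and~7.

\head{The choice of distance.}
The index of \citet{Gal}, $\Lambda:=\bigl(\frac12\sum_i(S_i-T_i)^2\bigr)^{1/2}$, also equals $|S_1-T_1|$ with two parties. It admits no analogue of Theorem~\ref{thm:main}(i).

\begin{proposition}\label{prop:gallagher}
Let $\State=\Lambda$. For every $m$, there are a three-party election and an aggregator with diminishing MRS for which a suboptimal allocation passes the $m$-seat test.
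\end{proposition}

\section{Discussion and Related Literature}

The two-party theory has three parts: a cutoff form, a marginal test for optimality, and a monotone path. The first holds for all $K$. The other two hold without loss for three parties, and thereafter weaken by exact amounts that do not depend on the size of the legislature.

\head{Local and statewide representation.}
The model, the questions and the two-party results are due to ACD. The level-curve argument in Lemma~\ref{lem:mrs} is adapted from their appendix.

\head{Seat allocation across parties and districts.}
Implementing given seat totals through party-specific adjustments is the idea behind fair majority voting \citep{Bal} and biproportional methods \citep{GP}. \citet{Ant} maximizes local representation given proportional totals. \citet{AK} develop multiparty network-flow models and a tunable family of methods. Theorems~\ref{thm:cutoff} and~\ref{thm:linear}(i) use the standard network duality that underlies such methods. The formula for $b_i(\phi)$ follows the marginal-contribution prices of \citet{Leo}. The main contributions here are Theorems~\ref{thm:main} and~\ref{thm:path}.

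\head{Discrete convexity.}
For linear $F$ and $Q$, sufficiency of the one-seat test is an instance of the optimality criterion for M-convex functions \citep[Theorem~6.26]{Mur}. \citet{Shi} minimizes an M-convex function within a given $\ell_1$-distance of an integer point, and shows that unit exchanges connect the solutions for successive radii. \citet{GKS} and \citet{FIN} describe efficient frontiers when the second objective is linear with binary coefficients. In our terms, these settings have only seats of value $0$ or $1$. The growth of $m(K)$ comes from combining fractional seats with a curved objective. Our counting argument is in the spirit of length bounds for minimal zero-sum relations \citep{DGS}, but does not use them.

\begin{thebibliography}{99}
\bibitem[Akartunal{\i} and Knight(2017)]{AK} Akartunal{\i}, K., Knight, P.A., 2017. Network models and biproportional rounding for fair seat allocations in the UK elections. \emph{Annals of Operations Research} 253.
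\bibitem[Antweiler(2019)]{Ant} Antweiler, W., 2019. Electoral economics: Maximizing local representation under proportionality. \emph{Economics Letters} 182.
\bibitem[Aybas, Celebi and Dutt(2026)]{ACD} Aybas, Y.C., Celebi, O., Dutt, S., 2026. Representation in district-based elections. arXiv:2602.12910, version of October 26.
\bibitem[Balinski(2008)]{Bal} Balinski, M., 2008. Fair majority voting (or how to eliminate gerrymandering). \emph{American Mathematical Monthly} 115.
\bibitem[Diaconis, Graham and Sturmfels(1996)]{DGS} Diaconis, P., Graham, R.L., Sturmfels, B., 1996. Primitive partition identities. In \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol.~2.
\bibitem[Fukuda, Iwata and Nakagawa(2025)]{FIN} Fukuda, E.H., Iwata, S., Nakagawa, I., 2025. Biobjective optimization with M-convex functions. arXiv:2507.23423.
\bibitem[Gaffke and Pukelsheim(2008)]{GP} Gaffke, N., Pukelsheim, F., 2008. Divisor methods for proportional representation systems: An optimization approach to vector and matrix apportionment problems. \emph{Mathematical Social Sciences} 56.
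\bibitem[Gallagher(1991)]{Gal} Gallagher, M., 1991. Proportionality, disproportionality and electoral systems. \emph{Electoral Studies} 10.
\bibitem[Gorski, Klamroth and Sudhoff(2021)]{GKS} Gorski, J., Klamroth, K., Sudhoff, J., 2021. Biobjective optimization problems on matroids with binary costs. arXiv:2108.00709.
\bibitem[Leonard(1983)]{Leo} Leonard, H.B., 1983. Elicitation of honest preferences for the assignment of individuals to positions. \emph{Journal of Political Economy} 91.
\bibitem[Loosemore and Hanby(1971)]{LH} Loosemore, J., Hanby, V.J., 1971. The theoretical limits of maximum distortion. \emph{British Journal of Political Science} 1.
\bibitem[Murota(2003)]{Mur} Murota, K., 2003. \emph{Discrete Convex Analysis}. SIAM.
\bibitem[Shioura(2018)]{Shi} Shioura, A., 2018. M-convex function minimization under L1-distance constraint. arXiv:1809.03126.
\end{thebibliography}

\appendix
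\section{Proofs}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:transfers}}]
Draw an arc from $x_d$ to $y_d$ for each district with $x_d\ne y_d$. The excess of out-degree over in-degree at party $i$ is $S_i(x)-S_i(y)$. Start at a party with positive excess and follow unused arcs until reaching a party with negative excess. The walk cannot get stuck earlier. Remove its arcs and repeat. After $m$ walks all excesses vanish, so the remaining arcs together change no seat total. Attach them to the first walk. This gives $m$ transfers.

The two equalities follow from the definitions. In $x^P$, each donor gives up the least valuable of its vacated seats, and each recipient obtains the most valuable of its added seats. Hence $L(x)-L(x^P)\ge g(P)$ for every labeling.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cutoff}}]
We use the standard shortest-path fact that a finite digraph with no cycle of negative length has node numbers $b$ such that $b_j-b_i$ is at most the length of each arc $i\to j$.

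Take the parties and two extra nodes $\bot,\top$. For each district $d$ and each $j\ne x_d$, draw a \emph{district arc} $x_d\to j$ of length $\delta_d(j)-\delta_d(x_d)$. Add the following arcs of length zero: $\top\to i$ and $i\to\bot$ for every $i$; $i\to\top$ if $S_i(x)<\lfloor T_i\rfloor$; and $\bot\to i$ if $S_i(x)>\lceil T_i\rceil$. Node numbers normalized by $b_\bot=0$ satisfy $0\le b_i\le\theta:=b_\top$, (i) and (ii). It remains to exclude negative cycles.

A simple cycle uses each district at most once. Reassigning districts along its district arcs gives an allocation $y$, and these arcs have total length $\Dist(y)-\Dist(x)$. Put $v(\bot)=0$ and $v(\top)=1$, and consider a stretch of the cycle that runs from an extra node $\alpha$, through parties only, to an extra node $\beta$.

If the stretch contains a district arc, its first party loses a seat of value at most $v(\alpha)$ and its last party gains a seat of value at least $v(\beta)$. So it changes $L$ by at most $v(\alpha)-v(\beta)$. The same bound holds if the stretch has no district arc, because no path $\bot\to i\to\top$ exists. Summing around the cycle gives $L(y)\le L(x)$. By efficiency, the cycle has nonnegative length.

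Now let $F$ be quasiconvex and $x$ optimal. Since $Q$ is convex and $F$ is increasing, $U$ is quasiconvex. If $c$ and $c'$ belong to the sets defining $\theta^-$ and $\theta^+$, taking a midpoint gives $U(D+(c-c')/2,L)\le U(D,L)$, so $c\le c'$. Thus $\theta^-\le\theta^+$. Also $\theta^-<\infty$. Otherwise quasiconvexity would give $U(D+1,L-1/c)\le U(D,L)$ for arbitrarily large $c$, which fails in the limit.

Add an arc $\top\to\bot$ of length $-\theta^-$ and, if $\theta^+<\infty$, an arc $\bot\to\top$ of length $\theta^+$. The cycle formed by these two arcs has nonnegative length. Any other simple cycle through the first has $L(y)\le L-1$, so optimality gives $\Dist(y)-D\ge\theta^-$. Any other simple cycle through the second has $L(y)\le L+1$, so optimality gives $\Dist(y)-D\ge-\theta^+$. There is still no negative cycle, and the new arcs force $\theta^-\le\theta\le\theta^+$.
\end{proof}

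Theorems~\ref{thm:main} and~\ref{thm:path} require three lemmas. Call a transfer \emph{forward} if its gain is positive under every labeling, and \emph{backward} if its gain is negative under every labeling. Call it a \emph{unit} transfer if some labeling gives it gain $1$ or $-1$.

\begin{lemma}\label{lem:sides}
Suppose every transfer in $E$ is forward or backward.
\begin{enumerate}
\item A party that vacates a seat of value $0$ or adds one of value $1$ has only forward transfers. A party that vacates a seat of value $1$ or adds one of value $0$ has only backward transfers.
\item No party is the donor or recipient of transfers of both kinds. Thus donors and recipients split into a forward side and a backward side, which can be labeled independently.
\item A side with $k\ge1$ parties and no unit transfer has at most $k-1$ transfers.
\end{enumerate}
\end{lemma}

\begin{proof}
A vacated seat of value $0$ can be matched with any of that donor's transfers. That transfer then has nonnegative gain, so it is forward. The other three cases of (i) follow in the same way. A donor or recipient not covered by (i) moves only its fractional seat, so it has exactly one transfer. This proves (ii).

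If both endpoints of a forward transfer are covered by (i), its donor vacates a seat of value $0$ and its recipient adds one of value $1$. It is therefore a unit transfer. The same holds for backward transfers with the values reversed. So on a side with no unit transfer, every transfer has an endpoint with no other transfer. Viewed as edges between parties, these transfers form a forest, which proves (iii).
\end{proof}

\head{Constructing elections.}
For a vote profile, let $A(x):=\sum_d(\max_jp_{dj}-p_{d,x_d})$. When $\delta_d(i)=1-p_{di}$, this differs from $\Dist(x)$ by a constant. The \emph{gap vector} of the profile is the vector of first-past-the-post seat totals minus $\rho$.

Start with any list of \emph{swing districts}, in each of which only two parties receive votes and one leads. Adding a \emph{safe district} with shares $1-t$ for $i$ and $t$ for $j$, where $0<t\le1/4$, changes the gap vector by $t(\mathbf e_i-\mathbf e_j)$. Finitely many safe districts therefore produce any prescribed gap vector with zero sum. A \emph{swing allocation} gives some swing districts to their runners-up and all other districts to their leaders. Every other allocation has $A\ge1/2$.

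\begin{lemma}\label{lem:gadget}
Let $K\ge4$, $n=K-3$, $h=\max\{1,n-1\}$, $\ell\in(0,1]$, $L_0\ge4K$ and $0<\varepsilon<1/(2L_0)$. There is a profile with two groups of swing districts, of sizes $h$ and $n$, with the following property for $T=\rho$. A swing allocation of type $(k_1,k_2)$, meaning that it reverses $k_1$ districts of the first group and $k_2$ of the second, has
\[
A=\varepsilon(k_1+k_2\ell),\qquad L=L_0-(k_1+k_2\ell).
\]
The allocations $x$ of type $(0,n)$ and $y$ of type $(h,0)$ are at seat distance $m(K)$. The profile can be chosen so that $B^-(x,y)=n$, or so that $B^+(x,y)=n$.
\end{lemma}

\begin{proof}
In each district of the first group, party $1$ leads party $2$ by $\varepsilon$. For each $j=4,\dots,K$, the second group has one district in which $j$ leads party $3$ by $\varepsilon\ell$. Choose the gap vector
\[
(L_0-n\ell,\;-L_0/2,\;-L_0/2,\;\ell,\dots,\ell).
\]
At type $(k_1,k_2)$, parties $2$ and $3$ have shortfalls $L_0/2-k_1$ and $L_0/2-k_2$. Exactly $k_2$ of the parties $j\ge4$ have lost a seat, and each of them has shortfall $1-\ell$. No other party has a shortfall. This gives the formulas.

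The seat distance between $x$ and $y$ is $h+n$. This equals $2$ if $K=4$ and $2K-7$ if $K\ge5$, so it equals $m(K)$. From $x$ to $y$, party $3$ loses $n$ seats while more than one seat below its target, so $B^-=n$.

For $B^+=n$, let party $3$ lead each $j\ge4$ instead, and use the gap vector $(L_0/2,\,n\ell-L_0,\,L_0/2,\,-\ell,\dots,-\ell)$. The same formulas hold, and party $3$ now gains $n$ seats while more than one seat above its target.
\end{proof}

\begin{lemma}\label{lem:mrs}
If $F$ has diminishing MRS, then $F$ is quasiconvex. Moreover, if $x$ is optimal at $w$ and $y$ is optimal at $w'>w$, then $L(y)\le L(x)$.
\end{lemma}

\begin{proof}
Along a segment with direction $(\alpha,-\beta)$, where $\alpha,\beta>0$, the derivative of $F$ has the sign of $\alpha-\beta F_2/F_1$. This expression is weakly increasing along the segment, so $F$ is maximized at an endpoint. Along segments that do not slope downward, $F$ is monotone. Hence $F$ is quasiconvex.

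Suppose $L(y)>L(x)$. Then $\Dist(y)<\Dist(x)$, since $y$ is efficient. Put $H_w(D,\sigma):=F((1-w)D,w\sigma)$ and $c:=H_w(\Dist(y),\State(y))$. For $D\in[\Dist(y),\Dist(x)]$, optimality of $x$ gives
\[
H_w(D,\State(x))\le c\le H_w(D,\State(y)).
\]
So there is a unique $\sigma(D)\in[\State(x),\State(y)]$ with $H_w(D,\sigma(D))=c$.

Let $\mu$ and $\mu'$ be the values of $F_2/F_1$ when $(D,\sigma(D))$ is weighted by $w$ and by $w'$, and let $\phi'=w'/(1-w')$. Diminishing MRS gives $\mu'\ge\mu$. Since $d\sigma/dD=-1/(\phi\mu)$, the derivative of $H_{w'}(D,\sigma(D))$ has the sign of $1-\phi'\mu'/(\phi\mu)<0$. As $\State(x)\le\sigma(\Dist(x))$, allocation $x$ is strictly better than $y$ at $w'$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(i)}]
An optimal allocation passes every test. For the converse, recall that $U$ is quasiconvex. Moreover,
\begin{equation}\label{eq:strict}
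U(z')<U(z)\ \text{ and }\ t\in(0,1]\quad\Longrightarrow\quad U((1-t)z+tz')<U(z).
\end{equation}
To see this, raise the first coordinate of $z'$ slightly, apply quasiconvexity, and then use strict monotonicity.

Suppose $x$ is not optimal. Among the strictly better allocations, choose $y$ at the least seat distance $m$ from $x$. We must show that $m\le m(K)$, so assume $m\ge2$. Take $E$ from Lemma~\ref{lem:transfers}. Put $G:=L(x)-L(y)$ and $C:=c(E)$, and let $I$ be the closed interval with endpoints $0$ and $G$.

\smallskip\noindent\emph{Step 1: for each nonempty $P\subsetneq E$, either $g(P)>\max I$ under every labeling, or $g(P)<\min I$ under every labeling.}
Otherwise some $tG$ with $t\in[0,1]$ lies between the least and greatest values of $g(P)$. Then one labeling has $g(P)\ge tG$, and one has $g(E\setminus P)\ge(1-t)G$. By Lemma~\ref{lem:transfers},
\[
L(x^P)\le L(x)-tG,\qquad L(x^{E\setminus P})\le L(x)-(1-t)G.
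\]
At the point $(\Dist(x)+tC,\,L(x)-tG)$, the value of $U$ is at most $M(x)$, and by \eqref{eq:strict} it is strictly less if $t>0$. So $x^P$ is strictly better than $x$ if $c(P)<tC$, or if $c(P)=tC$ and $t>0$. In the remaining cases, either $c(E\setminus P)<(1-t)C$, or equality holds and $1-t>0$. Then $x^{E\setminus P}$ is strictly better than $x$ for the same reason. Both allocations are closer to $x$ than $y$ is, a contradiction.

\smallskip\noindent\emph{Step 2: the two sides.}
By Step 1, every transfer is forward with gain above $\max I$, or backward with gain below $\min I$. The gains sum to $G$ and $I$ contains both $0$ and $G$, so both kinds occur. Lemma~\ref{lem:sides} applies. Let the forward side have $K_f$ parties and $n_f$ transfers, and the backward side $K_b$ parties and $n_b$ transfers. Then $K_f,K_b\ge2$ and $K_f+K_b\le K$. In particular $K\ge4$, which settles the case $K\le3$.

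If $m=2$, then $m\le K-2$. If there is no unit transfer, Lemma~\ref{lem:sides}(iii) gives $m\le(K_f-1)+(K_b-1)\le K-2$.

\smallskip\noindent\emph{Step 3: $m\ge3$ and some transfer $e$ is a unit transfer.}
From here on we use only the conclusion of Step 1. It is preserved when $x$ and $y$ are interchanged, because this negates all gains and $I$. So we may assume that $e$ is forward.

Let $e'$ be any backward transfer. The set $\{e,e'\}$ is a proper subset of $E$, and it has nonnegative gain under a labeling with $g(e)=1$. By Step 1,
\begin{equation}\label{eq:pair}
g(e)+g(e')>\max\{0,G\}\quad\text{under every labeling.}
\end{equation}
The sides can be labeled independently, so \eqref{eq:pair} shows that $e'$ is not a unit transfer. As $e'$ was arbitrary, $n_b\le K_b-1$.

By \eqref{eq:pair}, the transfers outside $\{e,e'\}$ have negative total gain under every labeling. The $n_b-1$ backward transfers among them each have gain at least $-1$. Hence the $n_f-1$ forward transfers among them have total gain less than $n_b-1$.

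Now choose a labeling in which each endpoint of $e$ that moves its fractional seat matches that seat with $e$. At most $K_f-2$ of the other forward transfers carry a fractional seat. The rest have positive integer gain, that is, gain $1$. Therefore
\[
(n_f-1)-(K_f-2)<n_b-1,\qquad\text{so}\qquad n_f\le n_b+K_f-3.
\]
It follows that
\[
m=n_f+n_b\le2n_b+K_f-3\le2K_b+K_f-5\le2K-K_f-5\le2K-7.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(ii)}]
\emph{Case 1: $F$ is quasiconvex and quasiconcave.}
Since $Q$ is linear, $U$ has both properties too. Write $z(x):=(\Dist(x),L(x))$. Suppose $x$ passes the one-seat test and $y$ is strictly better, at seat distance $m\ge2$. Fix a labeling and put $z_e:=z(x)+(c(e),-g(e))$. By Lemma~\ref{lem:transfers}, $z_e\ge z(x^{\{e\}})$, so $U(z_e)\ge M(x)$. The average of the $z_e$ is $z(x)+(z(y)-z(x))/m$. Quasiconcavity gives $U\ge M(x)$ at that point, contradicting \eqref{eq:strict}.

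\smallskip\noindent\emph{Case 2: $F$ is quasiconvex but not quasiconcave.}
By part (i), it suffices to show $r_K(F)\ge m(K)$ for $K\ge4$. We first find strictly positive vectors $z^*,\nu\in\mathbb R^2$ such that
\begin{equation}\label{eq:exposed}
z\in\mathbb R_+^2,\quad z\ne z^*,\quad \nu\cdot z\ge\nu\cdot z^*\quad\Longrightarrow\quad F(z)>F(z^*).
\end{equation}
There is a segment on which the minimum $c$ of $F$ is below both endpoint values. By continuity, we may take it inside the open quadrant. By monotonicity, it slopes strictly downward, so its line has a strictly positive normal $\lambda$. Quasiconvexity gives $F>c$ at points of this line outside the segment.

The set $Z:=\{F\le c\}$ has no point above the line, since scaling such a point toward the origin would give a point of the line with $F<c$. Thus $Z$ is compact, and all maximizers of $\lambda\cdot z$ on $Z$ lie in the segment. By compactness, for small $\kappa>0$ a maximizer $z^*$ of $\lambda\cdot z+\kappa|z|^2$ on $Z$ lies in the open quadrant. Put $\nu:=\lambda+2\kappa z^*$. Every $z\in Z$ satisfies $\nu\cdot(z-z^*)+\kappa|z-z^*|^2\le0$. So any $z$ as in \eqref{eq:exposed} lies outside $Z$, and $F(z)>c\ge F(z^*)$.

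Take the profile of Lemma~\ref{lem:gadget} with $\ell=h/n$, and put
\[
\beta:=\frac{z_2^*}{L_0-h},\qquad \alpha:=\frac{\nu_2\beta}{\nu_1\varepsilon},\qquad \gamma:=z_1^*-\frac{\nu_2\beta h}{\nu_1},
\]
where $L_0$ is large enough that $\gamma\ge0$. Let $w=1/2$, $Q(L)=2\beta L$, and $\delta_d(i)=2\gamma/N+2\alpha(\max_jp_{dj}-p_{di})$. The argument of $F$ at any allocation is then $z=(\gamma+\alpha A,\beta L)$, and
\[
\nu\cdot(z-z^*)=\frac{\nu_2\beta}{\varepsilon}\,(A+\varepsilon L-\varepsilon L_0).
\]
This is zero for swing allocations and positive for all others. A swing allocation has $z=z^*$ exactly when $k_1+k_2h/n=h$. Since $h$ and $n$ are coprime, the only solutions are the allocations $x$ of type $(0,n)$ and $y$ of type $(h,0)$. By \eqref{eq:exposed}, these are the only optimal allocations.

Now lower $\delta_d(2)$ slightly in the first group of swing districts. This leaves $M(x)$ unchanged and makes $y$ strictly better than $x$. By continuity, all other allocations remain strictly worse than $x$. So $x$ is suboptimal and passes the $(m(K)-1)$-seat test.

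\smallskip\noindent\emph{Case 3: $F$ is not quasiconvex.}
On some segment, $F$ exceeds the larger endpoint value $c$. Take a maximal subinterval on which $F>c$. Its endpoints $z=(u,v)$ and $z'=(u',v')$ satisfy $F(z)=F(z')=c$, and $F>c$ strictly between them. By monotonicity we may assume $u<u'$ and $v>v'$.

Fix $m\ge1$ and put $r:=m+1$. Let $T_1:=rv/(v-v')\ge r$, choose an integer $N\ge T_1$, and let $T_2:=N-T_1$. All other targets are zero. Put $w=1/2$ and
\[
Q(L)=\frac{2(v-v')}{r}L,\qquad \delta_d(i)=\frac{2u}{N}\ \ (i\ne1),\qquad \delta_d(1)=\frac{2u}{N}+\frac{2(u'-u)}{r}.
\]
If party $1$ has $s\le r$ seats, the argument of $F$ is coordinatewise at least $z+(s/r)(z'-z)$, with equality when party $2$ has all other seats. Let $x$ give every seat to party $2$, so that $M(x)=c$. Allocations with $s=0$ have $M\ge c$, those with $1\le s\le m$ have $M>c$, and one with $s=r$ has $M=c$. After every $\delta_d(1)$ is lowered slightly, $x$ still passes the $m$-seat test but is not optimal.
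\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:path}}]
Assume $x\ne y$. Both are efficient and there are no ties, so $L(y)\ne L(x)$. Hence $G:=L(x)-L(y)>0$. Take $E$ from Lemma~\ref{lem:transfers}. Every nonempty $P\subseteq E$ has $c(P)\ne0$. If $c(P)<0$, then $g(P)<0$ under every labeling, since otherwise $x^P$ dominates $x$. If $c(P)>0$, then $g(P)>0$ under every labeling, since otherwise $x^{E\setminus P}$ dominates $y$. Thus no nonempty set of transfers ever has gain zero, and Lemma~\ref{lem:sides} applies.

The number $B^-$ counts vacated seats of value $1$, and $B^+$ counts added seats of value $0$. By Lemma~\ref{lem:sides}(i), all these seats belong to the backward side. If that side is empty, $B^-=B^+=0$. Otherwise both sides are nonempty, because $G>0$. Their sizes then satisfy $K_f,K_b\ge2$ and $K_f+K_b\le K$.

If no backward transfer is a unit transfer, there are at most $K_b-1\le K-3$ backward transfers, and both bounds follow.

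If some backward transfer is a unit transfer, then no forward transfer is, since such a pair could be given gain zero. By Lemma~\ref{lem:sides}(iii), the total forward gain is at most $K_f-1$. There are at most $K_b-1$ backward recipients. None adds a seat of value $1$, so each adds a total value below $1$. The total backward gain is therefore at most $K_b-1-B^-$. Hence $0<G\le K-2-B^-$, and $B^-\le K-3$.

For $B^+$, write each gain as $(1-\text{vacated value})-(1-\text{added value})$. There are at most $K_b-1$ backward donors, and none vacates a seat of value $0$. The total backward gain is therefore at most $K_b-1-B^+$, and $B^+\le K-3$ follows as before. Lemma~\ref{lem:mrs} gives the statement about weights.

For sharpness, use Lemma~\ref{lem:gadget} with $\ell=h/n-\eta$, where $0<\eta<1/n^2$. The quantity $k_1+k_2\ell$ equals $h-n\eta$ at $x$ and $h$ at $y$. At every other type, $|k_1+k_2h/n-h|\ge1/n$, so $k_1+k_2\ell$ lies outside $[h-n\eta,h]$.

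The planner minimizes $A+\phi L^2$. Let $L^*\in\{L(x),L(y)\}$ and $\phi=\varepsilon/(2L^*)$. On swing allocations the objective is
\[
\varepsilon(L_0-L)+\phi L^2=\text{constant}+\phi(L-L^*)^2.
\]
For small $\varepsilon$, its value at first-past-the-post is below $1/2$, so only swing allocations can be optimal. Thus $x$ is the unique optimum at $\phi=\varepsilon/(2L(x))$, and $y$ is the unique optimum at the larger weight $\phi=\varepsilon/(2L(y))$. A small perturbation of the vote shares removes all ties. It preserves both unique optima, and it preserves the setback of $n=K-3$ seats because party $3$ is more than one seat from its target.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:linear}}]
Suppose $x$ satisfies \eqref{eq:linear} with some vector $\beta$ in place of $b$. For every allocation $y$ and every nonnegative integer vector $S'$, the two conditions give
\[
\Dist(y)-\Dist(x)\ge\beta\cdot(S(y)-S),\qquad
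\phi\sum_j(\rho_j-S_j')_+-\phi L(x)\ge-\beta\cdot(S'-S).
\]
The second inequality uses the fact that seat values are weakly decreasing. Adding the inequalities with $S'=S(y)$ shows that $x$ is optimal. Adding them with $S'=S(y)+\mathbf e_i$ shows that $b_i(\phi)\le\beta_i$.

Conversely, let $x$ be optimal. To the district arcs from the proof of Theorem~\ref{thm:cutoff}, add a node $0$, arcs $0\to i$ of length $\phi a_i(S_i)$, and arcs $i\to0$ of length $-\phi a_i(S_i+1)$. Each cycle $0\to i\to0$ has nonnegative length. The length of any other simple cycle is the change in $\Dist+\phi L$ from the corresponding reassignment, so it is nonnegative too.

Let $-\beta_i$ be the length of a shortest path from $i$ to $0$. The shortest-path inequalities say that $\beta$ satisfies \eqref{eq:linear}. Explicitly,
\begin{equation}\label{eq:bonus}
\beta_i=\max_j\{\phi\,a_j(S_j+1)-\Delta_{ij}\},
\end{equation}
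where $\Delta_{ij}$ is the least length of a path of district arcs from $i$ to $j$. Here $\Delta_{ii}=0$, and $\Delta_{ij}=\infty$ if there is no such path. Reassigning districts along a maximizing path gives an allocation $y$ with $S(y)+\mathbf e_i=S+\mathbf e_j$. Its objective for the target $\rho-\mathbf e_i$ is $V(\phi,\rho)-\beta_i$, so $b_i(\phi)\ge\beta_i$. Hence $\beta=b(\phi)$, which proves (i).

Each $b_i$ is continuous and vanishes at $0$. The half-line of weights is covered by finitely many intervals, on each of which one allocation is optimal. On each interval, \eqref{eq:bonus} expresses $b_i$ as a maximum of affine functions with slopes in $[0,1]$. This proves (ii).

For (iii), assume $x\ne y$. Both allocations are efficient; at $\phi=0$ this uses the absence of ties. Comparing their objectives at the two weights gives $L(y)\le L(x)$. As in the proof of Theorem~\ref{thm:path}, every transfer $e$ is forward or backward. Comparing $x$ with $x^{\{e\}}$ at $\phi$ gives $c(e)-\phi g(e)\ge0$. Comparing $y$ with $x^{E\setminus\{e\}}$ at $\phi'$ gives $\phi'g(e)-c(e)\ge0$. Adding these yields $g(e)\ge0$. So no transfer is backward, and Lemma~\ref{lem:sides}(i) gives $B^-=B^+=0$.
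\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:gerry}}]
Let $x$ and $y$ be optimal at $w$ and $w'$. If $S_i(y)\ge k>\lceil\rho_i\rceil$, then $B^+(x,y)=0$ forces $S_i(x)\ge S_i(y)$. This gives the inclusion.

Next suppose $S_i(x)\ge k$. Then $L(x)\ge1$, and \eqref{eq:linear} gives $b_i=0$ and
\[
\sum_jb_j\ge\phi\sum_j\min\{1,(\rho_j-S_j(x))_+\}\ge\phi .
\]
In each district won by $i$, summing $p_{di}\ge p_{dj}+b_j$ over $j$ yields $Kp_{di}\ge1+\phi=1/(1-w)$. Hence $\rho_i\ge k/(K(1-w))$, that is, $w\le1-k/(K\rho_i)$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:gallagher}}]
Let $n\ge\max\{2,m\}$, $t>n^2$ and $0<\varepsilon<1/(2n)$. Take $n$ swing districts in which party $1$ leads party $2$ by $\varepsilon$, and one in which party $2$ leads party $3$ by $n\varepsilon$. Choose a gap vector $\zeta$ with $\zeta_1-\zeta_2=t$ and $\zeta_2-\zeta_3=nt$. Let $\delta_d(i)=1-p_{di}$ and $T=\rho$. Reversing $k_1\le n$ districts of the first kind and $k_2\le1$ of the second gives
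\[
A=\varepsilon(k_1+nk_2),\qquad
\Lambda^2=\tfrac12|\zeta|^2-t(k_1+nk_2)+(k_1^2-k_1k_2+k_2^2).
\]
Let $x$ have type $(n,0)$ and $y$ have type $(0,1)$. They are at seat distance $n+1>m$, their district losses are equal, and $\Lambda(y)<\Lambda(x)$. So $x$ is not optimal.

A swing allocation with $k_1+nk_2<n$ has $\Lambda>\Lambda(x)$, since $t>n^2$. Every remaining allocation other than $x$ and $y$ has $\Dist>\Dist(x)$. Choose $w$ so that $(1-w)\Dist(x)=w\Lambda(x)=:c$. Then there is $\eta>0$ such that every allocation other than $x$ and $y$ has a weighted loss of at least $c+\eta$ in some coordinate.

Let $F=\exp(ry_1)+\exp(ry_2)$, with $r>0$ large enough that $\exp(r\eta)>2$. This aggregator has diminishing MRS. We have $M(x)=2\exp(rc)$, and every allocation other than $x$ and $y$ has $M\ge\exp(r(c+\eta))>M(x)$. So $x$ passes the $m$-seat test.
\end{proof}

\end{document}
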